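\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Exa}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tod}{\stackrel{\mathrm{d}}{\to}}
\newcommand{\toP}{\stackrel{\Prob}{\to}}
\newcommand{\fd}{\stackrel{\mathrm{f.d.}}{\Rightarrow}}

\title{Domains of attraction for renewal shot noise processes with infinite mean and decreasing response functions}
\author{Claude}
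\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a renewal shot noise process $(X(t))_{t\geq0}$ whose inter-shot times have infinite mean and whose response function is eventually positive and decreasing. No regular variation is assumed. We give explicit necessary and sufficient conditions for the finite-dimensional distributions of $(X(ut)/a(t))_{u>0}$ to have a non-zero limit for some normalization $a$. We also find all non-zero limit laws of $X(t)/a(t)$ and their domains of attraction. Up to scale, these laws are the marginals of fractionally integrated inverse stable subordinators, the laws of $(1-\cU^\gamma)/\gamma$ with $\cU$ uniform and $\gamma\in\R$, and the point mass at $1$. Every limit law other than the exponential one forces the truncated mean of the inter-shot time to vary regularly.
\end{abstract}

\section{Introduction}

Iksanov, Marynych and Meiners \cite{IMM} obtained limit theorems for renewal shot noise processes with eventually decreasing response functions in several regimes. The present paper concerns the regime of infinite mean, in which we replace their sufficient conditions by necessary and sufficient ones.

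Let $S_0:=0$ and $S_k:=\xi_1+\ldots+\xi_k$, where the $\xi_k$ are independent copies of a positive random variable $\xi$ with law $F$ and tail $\Fb(t):=\Prob\{\xi>t\}$. Put $N(t):=\#\{k\geq0:S_k\leq t\}$ and $U(t):=\E N(t)$. The renewal shot noise process with response function $h:\R_+\to\R$ is
\[
X(t):=\sum_{k\geq0}h(t-S_k)\1_{\{S_k\leq t\}},\qquad t\geq0 .
\]
We assume throughout that $\E\xi=\infty$ and that $h$ is measurable, locally bounded, eventually positive and eventually decreasing.\footnote{Monotonicity is meant in the weak sense. If $h$ eventually vanishes, then $\Prob\{X(t)=0\}\to1$, so this case is of no interest here.} The law $F$ may be lattice.

For $0<\alpha<1$, let $W_\alpha$ be the inverse of the subordinator with Laplace exponent $\Gamma(1-\alpha)s^\alpha$, and put
\[
Y_{\alpha,\beta}(u):=\int_{[0,u]}(u-y)^{-\beta}\dd W_\alpha(y),\qquad u>0 .
\]
Suppose that $\Fb$ and $h$ vary regularly with indices $-\alpha$ and $-\beta$. Then
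\begin{equation}\label{eq:known}
\frac{\Fb(t)}{h(t)}X(ut)\fd Y_{\alpha,\beta}(u)\quad\text{as }t\to\infty,
\end{equation}
where $\fd$ denotes weak convergence of finite-dimensional distributions on $u>0$. This was proved in \cite[Theorem 2.10]{IMM} for $0\leq\beta\leq\alpha$, with an extra hypothesis when $\beta=\alpha$. Iksanov, Kabluchko, Marynych and Shevchenko \cite[Theorem 2.4]{IKMS} proved it for all $\beta$ and all positive, monotone, right-continuous $h$. Increasing response functions go back to \cite{Iks}. Kabluchko and Marynych \cite{KM} treated slowly varying $\Fb$ and a class of slowly varying $h$. Finally, let $\cE$ be standard exponential and let $R$ be the shot noise process with response function $\Fb$. By \cite[Proposition 2.12]{IMM}, for every $F$ with infinite mean,
\begin{equation}\label{eq:R}
R(t)\tod\cE,\quad\text{with convergence of all moments.}
\end{equation}

All these results give sufficient conditions. For constant $h$, the converse is part of the theorem of Darling and Kac \cite{DK}: a non-degenerate limit requires regular variation. We know of no converse for general decreasing $h$, and \eqref{eq:R} shows that the Darling--Kac statement does not carry over as it stands. We prove that the exponential law is the only exception, and that it ceases to be one for finite-dimensional convergence. The boundary case $\alpha=1$ contributes a further family of limits. As in the infinite mean part of \cite{IMM}, we scale $X(t)$ but do not center it. Limit theorems with centering are not treated.

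Several ideas are borrowed. The link between decreasing Markov chains and exponential functionals of L\'evy processes, which lies behind Lemma \ref{lem:gen}, appears in \cite{HM} and \cite[Section 3]{IKMS}. The tails found in Lemma \ref{lem:fe} are those of Lamperti stable subordinators, cf.\ \cite{CPP}. The uniform limit \eqref{eq:unif} is due to Erickson \cite{E70} when $\Fb$ varies regularly with index $-1$. Condition (B2) below is de Haan's extended regular variation \cite[Appendix B]{dHF}.

\section{Main results}

Let $\cU$ be uniform on $(0,1)$. Define
\[
m(t):=\int_0^t\Fb(y)\dd y,\qquad \Phi(s):=\int_1^{m^{-1}(s)}\frac{h(y)}{m(y)}\dd y .
\]
For $0<v<1$ put $Q_\gamma(v):=(1-v^\gamma)/\gamma$ if $\gamma\in\R\setminus\{0\}$, $Q_0(v):=-\log v$ and $Q_\infty(v):=1$. We use two conditions, each with its own normalization.
\begin{itemize}
\item[(B1)] $\Fb$ and $h$ vary regularly with indices $-\alpha$ and $-\beta$, where $0\leq\alpha<1$ and $\beta\geq0$. Here we take $a(t):=h(t)/\Fb(t)$.
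\item[(B2)] $m$ varies slowly and, for some $\gamma\in(-\infty,\infty]$,
\[
\lim_{s\to\infty}\frac{\Phi(s)-\Phi(vs)}{\Phi(s)-\Phi(s/2)}=\frac{Q_\gamma(v)}{Q_\gamma(1/2)},\qquad 0<v<1 .
\]
Here we take $a(t):=\big(\Phi(m(t))-\Phi(m(t)/2)\big)/Q_\gamma(1/2)$.
\end{itemize}

\subsection{Finite-dimensional convergence}

\begin{Theorem}\label{thm:fd}
There is a positive function $a$ such that $X(ut)/a(t)\fd Y(u)$ for some process $Y$ with $\Prob\{Y(1)\neq0\}>0$ if and only if one of the following holds. The limits refer to the normalizations above.
\begin{itemize}
\item[(a)] Condition (B1). Then $Y=Y_{\alpha,\beta}$ if $\alpha>0$, and $Y(u)=u^{-\beta}\cE$ if $\alpha=0$.
\item[(b)] Condition (B2) with $\gamma<\infty$. Then the $Y(u)$, $u>0$, are independent copies of $Q_\gamma(\cU)$.
\item[(c)] Condition (B2) with $\gamma=\infty$, and its normalization varies regularly, with index $\rho$, say. Then $Y(u)=u^\rho$.
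\end{itemize}
\end{Theorem}

\begin{Rem}
For $\gamma>0$, $\gamma<0$, $\gamma=0$ and $\gamma=\infty$, the limit relation in (B2) says, respectively, that $\Phi$ varies regularly with index $\gamma$, that $\Phi(\infty)-\Phi$ does, that $\Phi$ belongs to de Haan's class $\Pi$, and that $\Phi$ varies rapidly.
\end{Rem}

\begin{Exa}
Let $\Fb(t)\sim1/t$. If $h(t)=(\log t)^\gamma/t$ for large $t$, then $X(t)/(\log t)^\gamma\tod Q_\gamma(\cU)$. The limit is uniform for $\gamma=1$ and of Pareto type for $\gamma<0$. If $h(t)=t^{-\beta}$ for large $t$, then (c) applies when $0\leq\beta<1$, whereas (B2) fails when $\beta>1$.
\end{Exa}

\subsection{One-dimensional convergence}

\begin{Theorem}\label{thm:1d}
There is a positive function $a$ such that $X(t)/a(t)$ converges in distribution to a limit that is neither identically zero nor exponential if and only if (B1) holds with $\alpha>0$ and $\beta\neq\alpha$, or (B2) holds with $\gamma\neq0$. Up to a positive factor, the limit is $Y_{\alpha,\beta}(1)$ or $Q_\gamma(\cU)$, respectively.
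\end{Theorem}

By \eqref{eq:R}, the domain of attraction of the exponential law places no restriction on $F$ alone. We describe it by two conditions involving the renewal measure. Let $Z(t):=t-S_{N(t)-1}$ be the undershoot, so that $\Prob\{t-Z(t)\in\mathrm{d}y\}=\Fb(t-y)U(\mathrm{d}y)$ on $[0,t]$.

\begin{Theorem}\label{thm:exp}
Let $a$ be positive and measurable, with $a$ and $1/a$ locally bounded. Then $X(t)/a(t)\tod\cE$ if and only if, as $t\to\infty$,
\begin{itemize}
\item[(E1)] $a(Z(t))/a(t)\toP1$, and
\item[(E2)] $\int_{[0,t]}h(t-y)\1_{\{a(t)/2\leq a(t-y)\leq2a(t)\}}U(\mathrm{d}y)\sim a(t)$.
\end{itemize}
In this case $X(t)/a(t)-R(t)\toP0$.
\end{Theorem}

The assumptions on $a$ cost nothing, see Subsection \ref{sub:first}. If $\Fb$ varies regularly with index $-\alpha\in(-1,0)$, an exponential limit occurs precisely when $h$ varies regularly with the same index. If $m$ varies slowly, it occurs precisely when (B2) holds with $\gamma=0$. See Propositions \ref{prop:sv} and \ref{prop:rig}.

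\section{Preliminaries}

\subsection{The chain of distances}

Blackwell's theorem gives $U(t)-U(t-K)\to0$ for each $K$, hence $Z(t)\toP\infty$. Changing $h$ on a bounded interval therefore affects none of our statements. From now on, $h$ is positive and decreasing on $\R_+$, and $h=0$ on $(-\infty,0)$.

Under $\Prob_t$, let $Z_k:=t-S_k$. We call $(Z_k)$ \emph{the chain}. It is \emph{killed} when it becomes negative, and only nonnegative points count as visited. Thus $X(t)=\sum_kh(Z_k)$, and $Z(t)$ is the last point visited. Put
\[
V(t):=t/m(t),\quad V(0):=1,\qquad \eps(t):=t\Fb(t)/m(t)\in[0,1].
\]
The function $V$ is continuous and increases to $\infty$, while $V(t)/t$ decreases. For $\rho\in[0,1]$, the function $m$ varies regularly with index $\rho$ if and only if $\eps(t)\to\rho$; see \cite{BGT} for this and all other facts on regular variation. We have
\begin{equation}\label{eq:U}
V(y)\leq U(y)\leq2V(y),\qquad \Prob\{N(y)\leq\delta V(y)\}\leq\delta .
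\end{equation}
The first bound is \cite[Lemma 1]{E73}. The second follows from $\Prob\{S_k>y\}\leq km(y)/y$. The number of visits to an interval of length $w$ is stochastically at most $N(w)$. Integrating over the size of the step, we get
\begin{equation}\label{eq:skip}
\Prob_t\{\text{some step longer than }y\text{ ends in }[0,w]\}\leq\Fb(y)U(w)\leq2V(w)/V(y).
\end{equation}
With $L_x(\lambda):=\E e^{-\lambda X(x)}$ for $x\geq0$ and $L_x:=1$ for $x<0$, the first step gives
\begin{equation}\label{eq:step}
(e^{\lambda h(x)}-1)L_x(\lambda)=\E L_{x-\xi}(\lambda)-L_x(\lambda),\qquad x\geq0 .
\end{equation}

\subsection{First consequences of convergence}\label{sub:first}

Suppose that
\begin{equation}\label{eq:H}
X(t)/a(t)\tod Y,\qquad \Prob\{Y>0\}>0,
\end{equation}
and let $L$ be the Laplace transform of $Y$. Passing to an asymptotically equivalent function, we may and do assume that $L_x(1/a(x))=L(1)$ for all $x\geq0$. Then $a$ is measurable, and $a$ and $1/a$ are locally bounded.

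\begin{Lemma}\label{lem:basic}
Under \eqref{eq:H}, we have $h(t)/a(t)\to0$, $Y>0$ a.s., and
\begin{equation}\label{eq:up}
\lim_{K\to\infty}\limsup_{t\to\infty}\Prob_t\{\text{the chain visits }\{a>Ka(t)\}\}=0 .
\end{equation}
\end{Lemma}

\begin{proof}
The first claim follows from $X(t)\geq h(t)N(t)$. With $c:=(1-L(1))/2$ we have $\Prob\{X(x)>ca(x)\}\geq c$ for all $x\geq 0$. By the Markov property, the probability in \eqref{eq:up} is at most $c^{-1}\Prob\{X(t)>cKa(t)\}$. This proves \eqref{eq:up}.

Choose $v>0$ with $\Prob\{Y>v\}>0=\Prob\{Y=v\}$. Let $\tau$ be the first $k$ with $\sum_{j\leq k}h(Z_j)>va(t)$. Then $X(t)\leq va(t)+\sum_{j\geq\tau}h(Z_j)$. On $\{\tau<\infty\}$ we have $Z_\tau\geq Z(t)\toP\infty$, and $a(Z_\tau)/a(t)$ is tight by \eqref{eq:up}. The Markov property at $\tau$ gives $\Prob\{v\leq Y\leq v+\eta\}\geq\Prob\{Y=0\}\Prob\{Y>v\}$ for all $\eta>0$. Let $\eta\downarrow0$.
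\end{proof}

Since $0<Y<\infty$ a.s., the following holds whenever $t_n\to\infty$:
\begin{equation}\label{eq:comp}
\begin{aligned}
\liminf\Prob\{X(t_n)\leq c_n\}>0\ &\Longrightarrow\ a(t_n)=O(c_n),\\
\liminf\Prob\{X(t_n)\geq c_n\}>0\ &\Longrightarrow\ c_n=O(a(t_n)).
\end{aligned}
\end{equation}

\subsection{Scaling limits of the random walk}

Let $t_n\to\infty$. The functions $x\mapsto m(t_nx)/m(t_n)$ are concave and lie between $x\wedge1$ and $x\vee1$. Along a subsequence they converge on $(0,\infty)$ to $M(x)=d+\int_0^xT(y)\dd y$, where $d\geq0$, $M(1)=1$, and $T$ is decreasing and right-continuous. At continuity points of $T$,
\[
V(t_n)\Fb(t_nx)\to T(x),\qquad \eps(t_nx)\to\eps_\infty(x):=xT(x)/M(x).
\]
We call $(d,T)$ a \emph{scaling limit along} $(t_n)$. Let $\sigma$ be the subordinator with drift $d$ and L\'evy measure $\nu$ on $(0,\infty]$ given by $\nu((x,\infty])=T(x)$; mass at $\infty$ means killing. By the classical criteria \cite[Chapter 15]{Kal}, the processes $S_{\lfloor sV(t_n)\rfloor}/t_n$ converge weakly to $\sigma(s)$ in the Skorokhod space, once the jumps are truncated at any fixed level. The truncation is immaterial, because we follow the walk only until it leaves a bounded interval.

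\section{Proofs for a slowly varying truncated mean}

In this section $m$ varies slowly. The only scaling limit is $d=1$, $T=0$. Hence $N(sw)/V(w)\toP s$ as $w\to\infty$, uniformly in $s\in[0,1]$.

\begin{Lemma}\label{lem:lln}
As $z\to\infty$, uniformly in $t>z$ and in decreasing $\psi\geq0$,
\[
\E_t\bigg|\sum_k\psi(Z_k)\1_{\{Z_k>z\}}-\int_{Z(t)\vee z}^t\frac{\psi(y)}{m(y)}\dd y\bigg|\leq o(1)\int_{z/2}^t\frac{\psi(y)}{m(y)}\dd y .
\]
\end{Lemma}

\begin{proof}
On $[0,t]$, $\psi$ is a mixture of indicators of intervals $I=[0,w)$ or $I=[0,w]$ with $w\leq t$. So let $\psi=\1_I$, where we may assume $w>z$. The integral on the right is at least $V(w)/2$.

If the chain does not visit $I$, both terms on the left vanish. Fix $\delta\in(0,1)$. The probability that the chain enters $I$ below $(1-\delta)w$, and the probability that $Z(t)\in[\delta w,w]$, are each at most $\Fb(\delta w)U(w)=O(\eps(\delta w))\to0$. In the remaining case, both terms equal $(w-z)/m(w)$ up to $O(\delta V(w))+o_\Prob(V(w))$. For the sum this is the weak law for $N$, applied after the entrance into $I$. For the integral it is Karamata's theorem. Since $\E N(w)^2\leq2U(w)^2$, both terms divided by $V(w)$ are uniformly integrable. Let $\delta\downarrow0$.
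\end{proof}

\begin{Prop}\label{prop:sv}
If $m$ varies slowly, then \eqref{eq:H} holds for some $a$ if and only if (B2) holds. With the normalization in (B2), $Y=Q_\gamma(\cU)$, and $a$ varies slowly if $\gamma<\infty$.
\end{Prop}

\begin{proof}
For $0<v<1$ put $z_v:=m^{-1}(vm(t))$. Then $z_v\to\infty$ and $z_v=o(t)$.

{\sc Step 1.} Let $p_t$ be the distribution function of $m(Z(t))/m(t)$. Take $\psi=\Fb$ and $z=z_v$ in Lemma \ref{lem:lln}. The sum has mean $\Prob\{Z(t)>z_v\}$, so $1-p_t(v)=\int_v^1p_t(r)r^{-1}\dd r+o(1)$. The limiting equation has the unique solution $p(v)=v$. Hence
\begin{equation}\label{eq:unif}
m(Z(t))/m(t)\tod\cU .
\end{equation}

{\sc Step 2.} Put $D_t(v):=\Phi(m(t))-\Phi(vm(t))=\int_{z_v}^th(y)/m(y)\dd y$. Lemma \ref{lem:lln} with $\psi=h$ and $z=2z_v$ gives $X(t)\leq(1+o_\Prob(1))D_t(v)$ on $\{Z(t)>2z_v\}$. Next take $\psi=h\wedge h(z_v)$ and $z=z_v/2$. Since $\psi$ is constant on $[0,z_v]$, the error term is negligible against $\int_z^t\psi/m\geq D_t(v)$. Hence $X(t)\geq(1-o_\Prob(1))D_t(v)$ on $\{Z(t)\leq z_v/2\}$.

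By \eqref{eq:unif}, the two events have probabilities tending to $1-v$ and $v$. Consequently, for decreasing $Q$, we have $X(t)/a(t)\tod Q(\cU)$ if and only if $D_t(v)/a(t)\to Q(v)$ at all continuity points of $Q$. In particular, (B2) is sufficient.

{\sc Step 3.} Assume \eqref{eq:H} and write $Y=Q(\cU)$ with $Q$ decreasing and right-continuous. By Lemma \ref{lem:basic}, $Q>0$. Put $A:=a\circ m^{-1}$. Let $v$, $w$ and $vw$ be continuity points of $Q$. Splitting $\Phi(s)-\Phi(vws)$ at $vs$ shows that $r(v):=\lim_{s\to\infty}A(vs)/A(s)\geq0$ exists and that $Q(vw)=Q(v)+r(v)Q(w)$. By symmetry, $r=1-cQ$ for a constant $c$. Thus
\[
Q(vw)=Q(v)+Q(w)-cQ(v)Q(w),
\]
and this extends to all $v,w\in(0,1)$ by right-continuity. If $c=0$, then $Q$ is a multiple of $Q_0$. Otherwise $1-cQ$ is monotone, nonnegative and multiplicative, so it is zero or a power. In all cases $Q$ is a positive multiple of some $Q_\gamma$, and (B2) follows. If $\gamma<\infty$, then $r(v)=v^\gamma$. So $A$ varies regularly and $a=A\circ m$ varies slowly.
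\end{proof}

\section{Proofs of the necessity of regular variation}

Throughout this section we assume \eqref{eq:H}. Our goal is the following.

\begin{Prop}\label{prop:rig}
\begin{itemize}
\item[(a)] If $m$ does not vary slowly and $Y$ is not exponential, then $\Fb$ varies regularly with an index $-\alpha\in(-1,0)$.
\item[(b)] If $\Fb$ varies regularly with index $-\alpha\in(-1,0)$, then $h$ varies regularly. Its index is $-\alpha$ if $Y$ is exponential.
\end{itemize}
\end{Prop}

We first dispose of tails with long flat stretches. We then show that $Y$ imposes a functional equation on the scaling limits, and solve it.

\subsection{Flat tails}

\begin{Lemma}\label{lem:flat}
If $\limsup_{t\to\infty}\eps(t)=1$, then $Y$ is exponential.
\end{Lemma}

\begin{proof}
Let $\eps(t_n)\to1$ and $k_n:=\lfloor1/\Fb(t_n)\rfloor$. Call a step \emph{large} if it exceeds $t_n$, and \emph{small} otherwise. Since $\E[\xi\1_{\{\xi\leq t_n\}}]=m(t_n)(1-\eps(t_n))$, the sum of $k_n$ small steps has mean $o(A_n)$ for some $A_n=o(t_n)$. Let $s_n$ be a median of this sum, so that $s_n=o(A_n)$. Fix $p\in(0,1/2)$ and let $y_n$ be a $p$-quantile of the law of a large step. Start the chain at $x_n:=y_n+s_n$. Each of the following events has probability bounded away from zero.
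\begin{itemize}
\item The first $k_n+1$ steps are small and their sum exceeds $s_n$. The first large step is among the next $k_n$ steps and is at least $y_n$. The steps before it sum to at most $A_n$. This large step kills the chain, so $X(x_n)\leq(2k_n+1)h(x_n-A_n)$.
\item Exactly one of the first $k_n$ steps is large. It is among the first $k_n/2$ steps and is at most $y_n$. The other $k_n-1$ steps sum to at most $s_n$. The chain survives these $k_n$ steps, so $X(x_n)\geq k_nh(x_n-t_n)/2$.
\end{itemize}
By \eqref{eq:comp}, $h(x_n-t_n)=O(h(x_n-A_n))$. The number of disjoint intervals of length $A_n$ in $[x_n-t_n/2,x_n-A_n]$ tends to infinity. Hence there are $t_n'\in[t_n/2,y_n]$ with $h(t_n'-A_n)/h(t_n')\to1$.

Now start the chain at $t_n'$. The time of the first large step, divided by $k_n$, converges in law to $\cE$. With probability at least $1-p-o(1)$, this step kills the chain and all earlier positions lie in $[t_n'-A_n,t_n']$. So the distribution function of $X(t_n')/(k_nh(t_n'))$ is within $p+o(1)$ of that of $\cE$. By \eqref{eq:comp}, the distribution function of $c_pY$ is within $p$ of that of $\cE$ for some $c_p\in(0,\infty)$. Let $p\downarrow0$.
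\end{proof}

\subsection{An equation for the scaling limits}

For a scaling limit put $x_*:=\sup\{x:T(x)>0\}$, with $x_*:=0$ if $T=0$. Call the limit \emph{regular} if $x_*>0$ and either $d>0$ or $T(0+)=\infty$.

Let $(d,T)$ be a regular scaling limit along $(t_n)$. Fix $x_0\in(0,x_*)$ and put $c_n:=V(t_n)h(t_nx_0)$. Let $0<y<x'<x<x_*$. With positive probability, $\sigma$ makes a jump larger than $x$ before it reaches $x-x'$. By regularity, with positive probability it spends a positive time in $(x-y,x)$. So \eqref{eq:comp} gives
\[
V(t_n)h(t_ny)=O(a(t_nx)),\qquad a(t_nx)=O(V(t_n)h(t_nx')).
\]
Hence, along a further subsequence, $h(t_nx)/h(t_nx_0)\to\varphi(x)$ for all $x>0$, where $\varphi$ is finite, decreasing, and positive on $(0,x_*)$. On $(0,x_*)$ put $f:=\varphi/T$ and $g:=\log f$. The function $g$ is locally of bounded variation.

\begin{Lemma}\label{lem:gen}
In this setting the following hold.
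\begin{itemize}
\item[(a)] The limit $q:=\lim_{v\downarrow0}\Prob\{Y\leq v\}/v$ exists in $(0,\infty)$. If $x_n\to x\in(0,x_*)$ and $\varphi$ and $T$ are continuous at $x$, then $a(t_nx_n)/c_n\to qf(x)$.
\item[(b)] There are $b\in\R$ and a measure $\Pi$ on $\R\setminus\{0\}$ with $\int(|z|\wedge1)\Pi(\mathrm{d}z)<\infty$, both depending only on the law of $Y$, such that for a.e.\ $x\in(0,x_*)$
\begin{equation}\label{eq:jump}
d\,g'(x)=bT(x),\qquad \nu\{y\in(0,x):g(x)-g(x-y)\in\cdot\,\}=T(x)\Pi(\cdot)
\end{equation}
on $\R\setminus\{0\}$. If $d>0$, then $g$ is a.e.\ equal to a locally absolutely continuous function.
\item[(c)] $Y$ is exponential if and only if $b=0$ and $\Pi=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Put $P_n(v):=\Prob\{X(t_nx_n)\leq vc_n\}$. From $X(t)\geq h(t)N(t)$ we get
\begin{equation}\label{eq:ball}
\limsup_nP_n(v)\leq\Prob\{\sigma(s)\geq x\}\qquad\text{for }s>v/\varphi(x).
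\end{equation}
The chain may be killed within $sV(t_n)$ steps, before it has moved by $\eta t_n$. This gives $\liminf_nP_n(v)\geq sT(x)\Prob\{\sigma(s)<\eta\}$ for small $\eta>0$ and $s<v/\varphi(x-2\eta)$. Now $\Prob\{\sigma(s)\geq x\}/s\to T(x)$ as $s\downarrow0$, see \cite[Corollary 8.9]{Sato}. So the upper and lower limits of $P_n(v)$ are both asymptotic to $v/f(x)$ as $v\downarrow0$. Any subsequential limit $A$ of $a(t_nx_n)/c_n$ therefore lies in $(0,\infty)$ and satisfies $\Prob\{Y\leq v/A\}\sim v/f(x)$. This proves (a).

(b) Fix $\lambda>0$ and put $w_n(x):=1-L_{t_nx}(\lambda/c_n)$. By (a), $w_n\to w:=1-L(\lambda qf)$ a.e.\ on $(0,x_*)$. Put $w:=0$ on $[-\infty,0)$. Let $\chi$ be smooth with compact support in $(0,x_*)$. Boundedly in $x\geq0$,
\begin{align*}
V(t_n)\E[\chi(x)-\chi(x+\xi/t_n)]&=-\int_0^\infty\chi'(x+y)V(t_n)\Fb(t_ny)\dd y\\
&\to-d\chi'(x)+\int_{(0,\infty]}(\chi(x)-\chi(x+y))\nu(\mathrm{d}y).
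\end{align*}
Multiply \eqref{eq:step}, taken at $t_nx$ and $\lambda/c_n$, by $V(t_n)\chi(x)$, integrate over $x$, and let $n\to\infty$. We obtain
\[
d\,w'(x)+\int_{(0,\infty]}(w(x)-w(x-y))\nu(\mathrm{d}y)=\lambda\varphi(x)(1-w(x))
\]
in the sense of distributions on $(0,x_*)$. The integral converges absolutely for a.e.\ $x$ and is locally integrable, because $w$ is bounded and locally of bounded variation and $\int(y\wedge1)\nu(\mathrm{d}y)<\infty$. If $d>0$, it follows that $w$, and hence $g$, has a locally absolutely continuous version. In any case the equation holds a.e.

Put $b_x:=dg'(x)/T(x)$, and let $T(x)\Pi_x$ be the left-hand side of the second relation in \eqref{eq:jump}. By bounded variation, $\int(|z|\wedge1)\Pi_x(\mathrm{d}z)<\infty$ for a.e.\ $x$. Divide the equation by $T(x)$ and substitute $\theta=\lambda qf(x)$. Using rational $\lambda$ and then continuity, we find that for a.e.\ $x$ and all $\theta>0$,
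\begin{equation}\label{eq:L}
-b_x\theta L'(\theta)+\int\big(L(\theta e^{-z})-L(\theta)\big)\Pi_x(\mathrm{d}z)=\Big(1+\frac{\theta}{q}\Big)L(\theta)-1 .
\end{equation}
It remains to show that \eqref{eq:L} determines $(b_x,\Pi_x)$. The function $p(s):=-e^sL'(e^s)$ is the density of $\log(\cE/Y)$, with $\cE$ and $Y$ independent, and $p'$ is integrable. Put $\theta=e^s$, differentiate in $s$, and take Fourier transforms. We see that the law of $Y$ determines
\[
\Gamma(1+\mathrm{i}\omega)\,\E Y^{-\mathrm{i}\omega}\,\Big(-\mathrm{i}\omega b_x+\int(1-e^{\mathrm{i}\omega z})\Pi_x(\mathrm{d}z)\Big),\qquad\omega\in\R .
\]
By (a), $\E Y^{-\zeta}$ is analytic for $0<\operatorname{Re}\zeta<1$ and continuous up to the imaginary axis. By the reflection principle, it vanishes on no segment of that axis. So the last factor, which is continuous, is determined. Uniqueness in the L\'evy--Khintchine formula finishes the proof.

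(c) The pair $(0,0)$ satisfies \eqref{eq:L} if and only if $L(\theta)=q/(q+\theta)$.
\end{proof}

\subsection{Solution of the equation}

\begin{Lemma}\label{lem:fe}
Suppose $\Pi\neq0$. There are $\alpha\in(0,1)$ and $\ell\neq0$, depending only on $\Pi$, with the following property. Every regular scaling limit has $d=0$, and
\[
T=CG^{-\alpha},\qquad g'=\ell/G,\qquad G(x):=(e^{\vartheta x}-1)/\vartheta
\]
on $(0,x_*)$ for some $C>0$ and $\vartheta\in\R$. Here $G(x):=x$ if $\vartheta=0$, and $g$ is replaced by its continuous version.
\end{Lemma}

\begin{proof}
All points below lie in $(0,x_*)$.

{\sc Step 1: $g$ is continuous and strictly monotone.} We have $T(0+)=\infty$, since otherwise the mass of $\Pi$ would be at most $T(0+)/T(x)-1$, which tends to $0$ as $x\downarrow0$. Suppose $|g(x'+)-g(x'-)|>\eta>0$. Then \eqref{eq:jump} gives $T(x)\Pi\{|z|>\eta\}\geq\nu((x-x',\delta))$ for a fixed $\delta>0$ and a.e.\ $x$ slightly above $x'$. The right-hand side tends to $\infty$ as $x\downarrow x'$, which is impossible. So $g$ becomes continuous after a change on a countable set, and this change does not affect \eqref{eq:jump}.

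Test \eqref{eq:jump} against bounded continuous functions that vanish near $0$, and approach a given $x$ from the left. We get the second relation in \eqref{eq:jump} for \emph{every} $x$, with $T(x-)$ in place of $T(x)$.

The function $g$ is not constant. Changing its sign and reflecting $\Pi$ if necessary, assume that $g(x')<g(x'')$ for some $x'<x''$. At the first maximum point $x$ of $g$ on $[x',x'']$, we have $g(x)>g(x-y)$ for all small $y$. So $\Pi((0,\infty))=\infty$. If $g$ were not strictly increasing, a minimum point on a suitable interval would give an $x$ with $g(x)\leq g(x-y)$ for all small $y$. This would force $\Pi((0,\infty))<\infty$. Thus $g$ is strictly increasing. Since $\Pi\neq0$ is carried by $(0,g(x)-g(0+))$ for every $x$, we have $g(0+)=-\infty$.

{\sc Step 2: $T$ is continuous and strictly decreasing.} If $\nu$ had an atom at $u$, then $\Pi$ would have one at $g(x)-g(x-u)$ for every $x>u$. This continuous function of $x$ is unbounded as $x\downarrow u$, so $\Pi$ would have uncountably many atoms. Hence $T$ and $\Psi(z):=1+\Pi((z,\infty))$ are continuous, and
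\begin{equation}\label{eq:fe}
T(u)/T(x)=\Psi\big(g(x)-g(x-u)\big),\qquad 0<u<x<x_* .
\end{equation}
Suppose $T$ is constant on $[u_1,u_2]$, $u_1<u_2$. Letting $x\downarrow u_2$ in \eqref{eq:fe} shows that $\Psi(z)=1$ for large $z$. Then \eqref{eq:fe} makes $T$ constant on a left neighborhood of every point, and so constant by continuity. This is false. Thus $T$ is strictly decreasing, and $\Psi$ is a homeomorphism from $(0,\infty)$ onto $(1,\infty)$.

{\sc Step 3: regular variation at $0$.} By \eqref{eq:fe}, $g(x)-g(x-u)$ decreases in $x$. So $g$ is concave, and its left derivative $g'$ is positive and finite. Taking $u=T^{-1}(wT(x))$ in \eqref{eq:fe}, we get
\[
\Psi^{-1}(w)/T^{-1}(wT(x))\to g'(x)\qquad\text{as }w\to\infty .
\]
The values $T(x)$ fill an interval. By the characterization theorem \cite[Theorem 1.4.1]{BGT}, $T^{-1}$ varies regularly at $\infty$ with some index $-p$, and $g'$ is a constant multiple of $T^p$. Near $0$, $T$ is integrable but $g'$ is not. Hence $p>1$. The first relation in \eqref{eq:jump} now forces $d=0$. Put $\alpha:=1/p$. At $0$, $T$ and $g'$ vary regularly with indices $-\alpha$ and $-1$.

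{\sc Step 4: the explicit form.} Put $u=sx$ in \eqref{eq:fe} and let $x\downarrow0$. The left-hand side tends to $s^{-\alpha}$. The argument of $\Psi$ is asymptotic to $-xg'(x)\log(1-s)$. Therefore $xg'(x)\to\ell\in(0,\infty)$ and $\Psi(z)=(1-e^{-z/\ell})^{-\alpha}$. In particular, $\Pi$ determines $\alpha$ and $\ell$. With $G:=\ell/g'$, equation \eqref{eq:fe} reads
\[
\frac{G(u)}{G(x)}=1-\exp\Big(-\int_{x-u}^x\frac{\mathrm{d}y}{G(y)}\Big).
\]
Differentiating in $u$ and writing $x=u+v$ gives $G(u+v)=G(u)+G'(u)G(v)$. By symmetry, $(G'-1)/G$ is a constant $\vartheta$. Since $G(0+)=0$, the lemma follows. Undoing the change of sign in Step 1 changes the sign of $\ell$.
\end{proof}

\begin{Lemma}\label{lem:drift}
If $Y$ is not exponential and a regular scaling limit exists, then $\Pi\neq0$.
\end{Lemma}

\begin{proof}
Suppose $\Pi=0$. By Lemma \ref{lem:gen}, $b\neq0$ and $d>0$, and $g$ is strictly monotone outside a countable set. So $\nu((0,x_*))=0$, and $T$ equals a constant $\kappa>0$ on $(0,x_*)$. If $x_*=\infty$, then $\eps_\infty(x)=\kappa x/(d+\kappa x)\to1$, contrary to Lemma \ref{lem:flat}. Hence $\nu=\kappa\delta_{x_*}$ with $x_*<\infty$.

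Let $x\in(x_*,2x_*)$. Two quick jumps kill the chain started at $t_nx$, so $a(t_nx)=O(c_n)$ by \eqref{eq:comp}. If $\varphi(x)>0$, the bound \eqref{eq:ball} with $x_n=x$ applies and is $o(v)$, because $T$ vanishes near $x$. This contradicts $q>0$. Hence $\varphi=0$ on $(x_*,\infty)$.

Take $x=3x_*/2$, and stop the chain when it first falls below $t_n(x_*-\eta)$. In the limit, the probability that it has been killed is $O(\eta)$, and the sum of the $h(Z_k)$ collected so far is $O(\eta c_n)$. Apply the Markov property and Lemma \ref{lem:gen}(a), and then let $\eta\downarrow0$. We obtain $X(t_nx)/c_n\tod BY$, with $B$ independent of $Y$. Here $B=qf(x_*/2-d\tau)$ if the first jump time $\tau$ of $\sigma$ is less than $x_*/(2d)$, and $B=qf(x_*-)$ otherwise. So $B$ is positive and not constant.

By \eqref{eq:H}, however, $BY$ has the law of a constant multiple of $Y$. Comparing the characteristic functions of the logarithms gives $|\E B^{\mathrm{i}\omega}|=1$ for all small $\omega$. So $B$ is constant, a contradiction.
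\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rig}]
(a) By Lemma \ref{lem:flat}, $\limsup\eps<1$. A scaling limit with $d=0$ and $T(0+)<\infty$ has $\eps_\infty(0+)=1$, so none exists. Hence every scaling limit with $T\neq0$ is regular. There is such a limit, since $\limsup\eps>0$. By Lemma \ref{lem:drift}, all these limits have the form in Lemma \ref{lem:fe}, with the same $\alpha$. On $(0,x_*)$,
\[
1/\eps_\infty(x)=\int_0^1\big(G(x)/G(sx)\big)^\alpha\dd s .
\]
Thus $\eps_\infty(0+)=1-\alpha$, and $\eps_\infty$ is strictly decreasing, constant or strictly increasing according as $\vartheta>0$, $\vartheta=0$ or $\vartheta<0$. In particular, $\limsup\eps\geq1-\alpha$.

Suppose that $\liminf\eps<l_1<l_2<1-\alpha$. The function $\eps$ is right-continuous and has no upward jumps. So there are $s_n<t_n$ with $s_n\to\infty$, $\eps(s_n)\leq l_1$, $\eps(t_n)=l_2$ and $\eps\leq l_2$ on $[s_n,t_n]$. Since $\eps(t)/t$ decreases, $s_n/t_n\leq l_1/l_2$. A scaling limit along a subsequence of $(t_n)$ has $T\geq l_2$ on $(0,1)$. Hence $x_*\geq1$ and $\eps_\infty(1-)\geq l_2$. It also has $\eps_\infty\leq l_2$ on $(l_1/l_2,1)$. This forces $\vartheta>0$. But then $\eps_\infty>\eps_\infty(1-)\geq l_2$ on $(0,1)$, a contradiction.

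So $\liminf\eps\geq1-\alpha$. Every scaling limit now has $x_*=\infty$ and $\vartheta\leq0$. If $\vartheta<0$, then $\eps_\infty(x)\to1$ as $x\to\infty$, which is excluded. Therefore $\eps_\infty\equiv1-\alpha$ for all scaling limits. This means $\eps(t)\to1-\alpha$, and (a) follows.

(b) The only scaling limit is $d=0$, $T(x)=(1-\alpha)x^{-\alpha}$, and it is regular. Take $x_0=1$. By \eqref{eq:jump}, $b=0$. If $\Pi=0$, that is, if $Y$ is exponential, then $g$ is a.e.\ constant by \eqref{eq:jump}, so $\varphi(x)=x^{-\alpha}$. Otherwise Lemma \ref{lem:fe} gives $\varphi(x)=x^{\ell-\alpha}$. In both cases $\varphi$ does not depend on the sequence $(t_n)$, so $h$ varies regularly.
\end{proof}

\section{Proof of Theorem \ref{thm:exp}}

\subsection{Sufficiency}

Assume (E1) and (E2), and fix a small $\eta>0$. Apply (E1) at the first visit to $\{|a/a(t)-1|>\eta\}$, and recall that $Z(t)\toP\infty$. This shows that the $\Prob_t$-probability of such a visit tends to $0$.

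By (E2) and local boundedness, the integral in (E2) is at most $Ca(t)$ for all $t\geq0$. By the Markov property, for $y>0$ and Borel $B\subset\{y\leq a\leq2y\}$,
\[
\E_x\sum_kh(Z_k)\1_B(Z_k)\leq2Cy\,\Prob_x\{\text{the chain visits }B\},\qquad x\geq0 .
\]
Hence (E2) stays true, uniformly, when the range $[1/2,2]$ for $a(t-y)/a(t)$ is replaced by any interval between $[1-\eta,1+\eta]$ and $[1/4,4]$.

Put $\psi:=(h/a(t))\1_{\{a(t)/2\leq a\leq2a(t)\}}-\Fb$ on $\R_+$, $\psi:=0$ elsewhere, and $D:=\sum_k\psi(Z_k)$. Recall that $\E R(x)=1$ for all $x\geq 0$. Thus $\sup_x\E_x\sum_k|\psi(Z_k)|\leq C'$, with $C'$ independent of $t$. Also $|\E_xD|\leq2\eta$ for all large $x$ with $|a(x)/a(t)-1|\leq\eta$. The chain visits other points with probability $o(1)$. Therefore
\[
\E_tD^2\leq2\,\E_t\sum_k\psi(Z_k)\,\E_{Z_k}D\leq4\eta C'+o(1).
\]
So $D\toP0$. With probability tending to one, $D=X(t)/a(t)-R(t)$. Now apply \eqref{eq:R}.

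\subsection{Necessity}

Assume \eqref{eq:H} with $Y=\cE$. We may use the version of $a$ from Subsection \ref{sub:first}, since (E1) and the relation $\rho_t\to\delta_1$ proved below pass to any equivalent normalization allowed in the theorem. Thus $L_x(1/a(x))=1/2$. Consequently,
\begin{equation}\label{eq:med}
\Prob\{X(x)\geq y\}\geq2/3\ \Longrightarrow\ a(x)\geq y/2 .
\end{equation}
With \eqref{eq:U}, this gives
\begin{equation}\label{eq:hV}
a(x)\geq h(x)V(x)/6,\qquad x\geq0 .
\end{equation}
The main difficulty is to exclude steps that land where $a$ is much smaller than $a(t)$. We need two estimates. Put $w_r:=\sup\{y\geq0:h(y)>r\}$ and
\[
H(z,x):=\int_0^{h(z)}V(w_r\wedge x)\dd r,\qquad 0<z\leq x .
\]
This is increasing in $x$. Writing $h(y)=\int_0^\infty\1_{\{h(y)>r\}}\dd r$ and using \eqref{eq:U}, we get
\begin{equation}\label{eq:Hup}
\E_t\sum_kh(Z_k)\1_{\{z\leq Z_k<x\}}\leq2H(z,x)\leq2h(z)V(x).
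\end{equation}

\begin{Lemma}\label{lem:two}
\begin{itemize}
\item[(a)] If $0<z\leq x$ and $m(x)\leq\frac{65}{64}m(z/4)$, then $a(x)\geq H(z,x)/128$.
\item[(b)] Let $p\in(0,1)$. If $z$ is large, $z\leq x\leq t$ and $\Prob\{Z(t)<z\}\geq p$, then
\[
\Prob\Big\{Z(t)\leq x,\ V(Z(t))\geq\frac{p}{128}V(z)\Big\}\geq\frac{p^2}{128}\Big(1-\frac{m(z/4)}{m(x)}\Big).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $w\in[z,x]$ and start the chain at $x$. The probability that it jumps from $[w,x]$ to $(-\infty,w/2)$ is at most
\[
\sum_j\Fb(2^{j-1}w)U(2^jw)\leq\frac8{m(w)}\sum_j\big(m(2^{j-1}w)-m(2^{j-2}w)\big)\leq\frac18,
\]
where the sums run over $j\geq0$ with $2^jw\leq x$. Otherwise the chain enters $[w/2,w)$. By \eqref{eq:U}, it therefore visits $[0,w)$ at least $V(w)/16$ times with probability at least $(7/8)^2\geq3/4$. Apply this with $w=w_r\wedge x$ and integrate over $r<h(z)$. We get $X(x)\geq\Xi H(z,x)/16$ for a random variable $\Xi\in[0,1]$ with $\E\Xi\geq3/4$. Since $\Prob\{\Xi\geq1/4\}\geq2/3$, the claim follows from \eqref{eq:med}.

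(b) The claim is clear if $\Prob\{z/4\leq Z(t)<z\}\geq p/2$. So assume $\Prob\{Z(t)<z/4\}\geq p/2$. For $y>z/4$ put $w:=y\wedge x$, and choose $w'$ with $V(w')=pV(w)/16$. Then $w'<w/2$. The chain enters $[0,w)$ with probability at least $p/2$. By \eqref{eq:skip}, it does so at a point of $[0,w']$ with probability at most $2V(w')/V(w/2)\leq p/4$. So the expected number of visits to $[w'/2,w)$ is at least
\[
(p/4)U(w'/2)\geq p^2V(w)/128 .
\]
On this interval $V\geq pV(z)/128$, and a step of size $y$ kills the chain. Integrate over $y$ and use
\[
\int_{(z/4,\infty)}V(y\wedge x)F(\mathrm{d}y)\geq\frac1{m(x)}\int_{(z/4,\infty)}(y\wedge x)F(\mathrm{d}y)\geq1-\frac{m(z/4)}{m(x)}.\qedhere
\]
\end{proof}

We now prove necessity in three steps. Choose $r_t\to\infty$ such that $\Prob\{Z(t)<r_t\}\to0$.

{\sc Step 1: proof of (E2).} Iterating \eqref{eq:step} gives
\begin{equation}\label{eq:iter}
1-L_x(\lambda)=\E_x\sum_k(e^{\lambda h(Z_k)}-1)L_{Z_k}(\lambda).
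\end{equation}
With $\lambda=1/y$, this yields
\begin{equation}\label{eq:pot}
\E_x\sum_kh(Z_k)\1_{\{a(Z_k)\leq y\}}\leq2y\qquad\text{for all }x\geq0,\ y>0 .
\end{equation}
Define locally bounded measures on $[0,\infty)$ by
\[
\rho_t(B):=\frac1{a(t)}\,\E_t\sum_kh(Z_k)\1_{\{a(Z_k)/a(t)\in B\}} .
\]
By \eqref{eq:pot}, points below $r_t$ contribute $o(1)$ to $\rho_t([0,K])$.

Take $x=t$ and $\lambda=\theta/a(t)$ in \eqref{eq:iter}. By the Markov property, the terms with $Z_k<r_t$ or $a(Z_k)>Ka(t)$ contribute at most the probability of visiting such a point. By \eqref{eq:up}, this is small for large $K$. Since $h/a\to0$, the other terms equal $(1+o(1))\lambda h(Z_k)/(1+\lambda a(Z_k))$, uniformly. So every vague limit $\rho$ of $\rho_t$ satisfies $\int(1+\theta r)^{-1}\rho(\mathrm{d}r)=(1+\theta)^{-1}$ for all $\theta>0$. By uniqueness of the Stieltjes transform, $\rho_t\to\delta_1$ vaguely on $[0,\infty)$. In particular, (E2) holds.

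{\sc Step 2: good and bad points.} Suppose the chain visits a point $x\geq r_t$ with $a(x)/a(t)\in[\eta,K]\setminus(1-\eta,1+\eta)$. By Step 1 applied at $x$, its expected further contribution to $\rho_t([0,2K]\setminus(1-\eta/2,1+\eta/2))$ is at least $\eta/2$ for large $t$. So the probability of such a visit tends to $0$. In view of \eqref{eq:up}, there is $\eta_t\to0$ such that, with probability tending to one, every visited point $x$ is either \emph{good}, meaning $|a(x)/a(t)-1|\leq\eta_t$, or \emph{bad}, meaning $a(x)\leq\eta_ta(t)$. Again by \eqref{eq:up}, with probability tending to one no good point follows a bad one. Let $\zeta$ be the last good point visited, and put
\[
\Lambda(z):=\frac1{a(t)}\,\E_t\sum_kh(Z_k)\1_{\{Z_k<z,\ a(Z_k)\leq2a(t)\}} .
\]
Consider the left-hand side of \eqref{eq:pot} with $y=2a(t)$. It is always at most $4a(t)$. It is $(1+o(1))a(t)$ for good $x\geq r_t$, by Step 1. For bad $x\geq r_t$ it is at most $2Ka(x)+4a(t)\Prob_x\{\text{the chain visits }\{a>Ka(x)\}\}$ for every $K$, and hence $o(a(t))$. The Markov property at the first passage below $z$ gives
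\[
\Lambda(z)=\Prob_t\{\zeta<z\}+o(1)\qquad\text{uniformly in }z\in[0,t].
\]
Moreover, $\Lambda(t)\to1$. The jumps of $\Lambda$ are uniformly $o(1)$, because each point is visited at most once and $h/a\to0$.

{\sc Step 3: bad points are not visited.} This will prove (E1). Fix $p\in(0,1/2)$ and a large integer $J$, and put $j_0:=\lfloor(1-p)J\rfloor$. Choose levels $t=z_0\geq z_1\geq\ldots\geq z_{J-1}$ with $\Lambda(z_i)\to1-i/J$. They all tend to $\infty$. Put $I_i:=[z_{i+1},z_i)$. Then $\Prob_t\{\zeta\in I_i\}\to1/J$, and \eqref{eq:Hup} gives, for large $t$,
\begin{equation}\label{eq:win}
h(z_{i+1})V(z_i)\geq H(z_{i+1},z_i)\geq a(t)/(4J).
\end{equation}
We argue along an arbitrary sequence $t\to\infty$. Passing to a subsequence, we may assume that each ratio $V(z_i)/V(z_{i+1})$ either tends to $\infty$ or stays bounded. Call $i$ \emph{long} or \emph{short} accordingly. We may also assume that each inequality
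\begin{equation}\label{eq:small}
m(z_i)\leq\tfrac{65}{64}m(z_{i+2}/4)
\end{equation}
holds either along the whole subsequence or nowhere on it.

If $i$ is short, then \eqref{eq:hV} and \eqref{eq:win} show that, uniformly,
\begin{equation}\label{eq:bad}
V(x)=o(V(z_{i+1}))\quad\text{for bad }x\leq z_{i+1}.
\end{equation}
Whether $i$ is short or long, bad points $x\leq z_{i+1}$ thus satisfy $V(x)=o(V(z_i))$, and hence $x=o(z_i)$. By \eqref{eq:skip}, a step from $[z_i,t]$ to such a point occurs with probability $o(1)$. So, outside an event of probability $o(1)$, a step from $I_i$ to a bad point ends in $I_i\cup I_{i+1}$.

Let $1\leq i\leq j_0$. For large $t$, the interval $I_i$ contains no bad point in either of the following two cases.
\begin{itemize}
\item Both $i-1$ and $i$ are short. By \eqref{eq:bad} for $i-1$, a bad $x\in I_i$ would have $V(x)=o(V(z_i))$. But $V(x)\geq V(z_{i+1})$, and $i$ is short.
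\item Inequality \eqref{eq:small} holds. For $x\in I_i$, Lemma \ref{lem:two}(a) and \eqref{eq:win} give $128\,a(x)\geq H(z_{i+2},x)\geq H(z_{i+2},z_{i+1})\geq a(t)/(4J)$.
\end{itemize}
Call the remaining $i\in\{1,\ldots,j_0\}$ \emph{exceptional}. For large $J$ and $t$ we have $\Prob\{Z(t)<z_{i+2}\}\geq\Prob_t\{\zeta<z_{i+2}\}\geq p/2$. By Lemma \ref{lem:two}(b), for exceptional $i$ the event
\[
E_i:=\{Z(t)\leq z_i,\ V(Z(t))\geq pV(z_{i+2})/256\}
\]
has probability at least some $c(p)>0$, which does not depend on $J$. The events $E_i$ and $E_j$ are eventually disjoint if there is a long index $l$ with $i+2\leq l<j$. Each exceptional index is long or directly follows a long index. So, if we keep every fifth exceptional index, the corresponding events are disjoint. Hence there are at most $5/c(p)$ exceptional indices.

With probability tending to one, the first bad point, if there is one, is reached from $\zeta$. This requires $\zeta<z_{j_0}$, or $\zeta\in I_0$, or $\zeta\in I_i$ with $i$ or $i+1$ exceptional. Therefore
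\[
\limsup\Prob_t\{\text{the chain visits a bad point}\}\leq p+\frac{2+10/c(p)}{J}.
\]
Let $J\to\infty$ and then $p\downarrow0$. This completes the proof of Theorem \ref{thm:exp}.\qed

\section{Proofs of Theorems \ref{thm:fd} and \ref{thm:1d}}

\begin{proof}[Proof of Theorem \ref{thm:fd}]
{\sc Sufficiency.} Under (B1) with $\alpha>0$, the claim is \eqref{eq:known}. Right-continuity of $h$ is not needed, since $h$ lies between two right-continuous decreasing functions that are asymptotic to it.

If $\alpha=0$, the only scaling limit is $d=0$, $T\equiv1$. The time of the first step longer than $t$, multiplied by $\Fb(t)$, converges in law to $\cE$. This step divided by $t$ tends to $\infty$ in probability, and the sum of the earlier steps is $o_\Prob(t)$. Hence $\Fb(t)X(ut)/h(t)\fd u^{-\beta}\cE$.

In case (c), Proposition \ref{prop:sv} gives $X(t)/a(t)\toP1$, and the claim follows.

In case (b), $a$ varies slowly. Let $0<u'<u$ and $c:=u-u'$. The shots in $[0,u't]$ contribute at most $h(ct)N(u't)$ to $X(ut)$. This is $O_\Prob(\int_{ct/2}^{ct}h/m)$, which is $o_\Prob(a(t))$ because $Q_\gamma(1-)=0$. Given the walk up to time $N(u't)$, the remaining part of $X(ut)$ is distributed as $X(y)$ with $y=ut-S_{N(u't)}$, and $y/t\toP c$. By Proposition \ref{prop:sv}, its conditional law, normalized by $a(t)$, converges to that of $Q_\gamma(\cU)$. Induction on the number of time points gives independent limits.

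{\sc Necessity.} Condition \eqref{eq:H} holds with the limit $Y(1)$, which is a.s.\ positive. Comparing the limits of $X(ut)/a(t)$ and $X(ut)/a(ut)$, we see that $a(ut)/a(t)$ has a finite limit for every $u>0$. So $a$ varies regularly. If $m$ varies slowly, Proposition \ref{prop:sv} gives (b) or (c). Assume that it does not. If $Y(1)$ is not exponential, Proposition \ref{prop:rig} gives (B1).

It remains to treat $Y(1)=\cE$. By Theorem \ref{thm:exp}, $(R(t),R(ut))$ converges in law for every $u>1$. By \eqref{eq:R}, $\E[R(t)R(ut)]$ converges as well. Split the double sum $R(t)R(ut)$ according to which index is smaller, and use the Markov property and $\E R\equiv1$. The diagonal has mean at most $\Fb((u-1)t)$, so
\[
\E[R(t)R(ut)]=1+\E\sum_k\Fb(ut-S_k)\1_{\{S_k\leq t\}}+o(1)=1+\Prob\{Z(ut)\geq(u-1)t\}+o(1).
\]
Thus $Z(t)/t$ converges in law, and $\E Z(t)/t\to c$ for some $c\in[0,1]$.

We now use the classical Dynkin--Lamperti argument, cf.\ \cite[Section 8.6]{BGT}. With $\widehat m(\lambda):=\int_0^\infty e^{-\lambda y}\Fb(y)\dd y$,
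\[
-\frac{\lambda\widehat m'(\lambda)}{\widehat m(\lambda)}=\lambda^2\int_0^\infty e^{-\lambda t}\,\E Z(t)\dd t\to c\qquad\text{as }\lambda\downarrow0 .
\]
By Karamata's Tauberian theorem, $m$ varies regularly with index $c$. By assumption $c>0$, so $\Fb$ varies regularly with index $-\alpha$, where $\alpha=1-c\in[0,1)$.

If $\alpha>0$, Proposition \ref{prop:rig}(b) gives (B1). If $\alpha=0$, then $\Fb(t)N(t)\tod\cE$, and for each $\delta\in(0,1)$ we have $h(t)N(t)\leq X(t)\leq h((1-\delta)t)N(t)$ with probability tending to one. Hence
\[
(1-o(1))h(t)\leq a(t)\Fb(t)\leq(1+o(1))h((1-\delta)t).
\]
Since $a\Fb$ varies regularly, $h\sim a\Fb$. So (B1) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
The variables $Y_{\alpha,\alpha}(1)$ and $Q_0(\cU)$ are standard exponential; for the former, combine \eqref{eq:known} and \eqref{eq:R}. Necessity therefore follows from Propositions \ref{prop:sv} and \ref{prop:rig}. Convergence under the stated conditions follows from \eqref{eq:known} and Proposition \ref{prop:sv}. Clearly $Q_\gamma(\cU)$ is not exponential for $\gamma\neq0$. By Proposition \ref{prop:rig}(b), $Y_{\alpha,\beta}(1)$ is not exponential for $\beta\neq\alpha$.
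\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}. Cambridge University Press, 1989.
\bibitem{CPP} M.~E. Caballero, J.~C. Pardo and J.~L. P\'erez, On Lamperti stable processes. \emph{Probab. Math. Statist.} 30 (2010), 1--28.
\bibitem{DK} D.~A. Darling and M. Kac, On occupation times for Markoff processes. \emph{Trans. Amer. Math. Soc.} 84 (1957), 444--458.
\bibitem{E70} K.~B. Erickson, Strong renewal theorems with infinite mean. \emph{Trans. Amer. Math. Soc.} 151 (1970), 263--291.
\bibitem{E73} K.~B. Erickson, The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.} 185 (1973), 371--381.
\bibitem{dHF} L. de Haan and A. Ferreira, \emph{Extreme Value Theory: An Introduction}. Springer, 2006.
\bibitem{HM} B. Haas and G. Miermont, Self-similar scaling limits of non-increasing Markov chains. \emph{Bernoulli} 17 (2011), 1217--1247.
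\bibitem{Iks} A. Iksanov, Functional limit theorems for renewal shot noise processes with increasing response functions. \emph{Stochastic Process. Appl.} 123 (2013), 1987--2010.
\bibitem{IKMS} A. Iksanov, Z. Kabluchko, A. Marynych and G. Shevchenko, Fractionally integrated inverse stable subordinators. \emph{Stochastic Process. Appl.} 127 (2017), 80--106; arXiv:1602.07485.
\bibitem{IMM} A. Iksanov, A. Marynych and M. Meiners, Limit theorems for renewal shot noise processes with decreasing response functions. arXiv:1212.1583. Journal version: \emph{Stochastic Process. Appl.} 124 (2014), 2132--2170. We follow the numbering of the preprint.
\bibitem{KM} Z. Kabluchko and A. Marynych, Renewal shot noise processes in the case of slowly varying tails. \emph{Theory Stoch. Process.} 21(37) (2016), no.~2, 14--21.
\bibitem{Kal} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.
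\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\end{thebibliography}

\end{document}
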